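\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rr}{\mathrel{\mathcal R}}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\nn}{\mathbf n}
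\newcommand{\FIN}{\mathrm{FIN}}

\title{\bfseries Polynomial Ramsey monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agostini and Colla characterized the finite monoids that satisfy a Ramsey theorem in the style of Hindman, Carlson and Gowers, and asked whether these theorems have polynomial versions. We show that they all do. In every degree we prove a common generalization of their theorem and of the polynomial Hales--Jewett theorem of Bergelson and Leibman, and we extend it to Borel colorings of infinite words. A special case is a polynomial Carlson theorem. The literal polynomial analogue of Carlson's theorem turns out to be false, even if any fixed finite number of colors is tolerated. We determine which substitutions can be allowed: they are exactly the end-homogeneous ones. In contrast with the linear case, the resulting pigeonhole principle is not hereditary.
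\end{abstract}

\tableofcontents

\bigskip\noindent\textit{MSC:} Primary 05D10. Secondary 20M32, 54D80.

\section{Introduction}\label{sec:intro}

The Hales--Jewett theorem has an infinitary extension and a polynomial one. The infinitary extension is Carlson's theorem \cite{Ca}, proved for located words in \cite{BBH}. Given a finite coloring of the variable words, it provides an infinite sequence of them such that all the variable words obtained from the sequence by substitution and concatenation have one color. Gowers' $\FIN_k$ theorem \cite{Go} has the same form, and Solecki \cite{So} saw that both express a property of a finite monoid.

Let $\FIN_M$ be the set of non-empty finite partial functions from $\omega$ to a monoid $M$. We call $M$ \emph{Ramsey} if for every finite coloring of $\FIN_M$ there are $\lambda_0,\lambda_1,\ldots\in\FIN_M$, with consecutive domains and each taking the value $1_M$, such that the functions
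\[
m_0\lambda_{n_0}\cup\dots\cup m_k\lambda_{n_k}\qquad(n_0<\dots<n_k,\ m_j\in M,\ \text{some }m_j=1_M)
\]
all have the same color. This is one of the equivalent definitions in \cite[Section 6]{AC}. Agostini and Colla \cite{AC} proved that a finite monoid is Ramsey if and only if it is aperiodic and $\XX(M)=\{aM:a\in M\}$ is linearly ordered by inclusion.

The polynomial extension is due to Bergelson and Leibman \cite{BL}. There words are $d$-dimensional arrays, and the variable occupies a Cartesian power $\delta^d$. Agostini and Colla \cite[Section 7]{AC} asked whether polynomial or density theorems hold for Ramsey monoids in general. The polynomial question is the subject of this paper.

McCutcheon came closest to joining the two extensions. In \cite{Mc2} he proved an infinitary polynomial Hales--Jewett theorem, in which constant words are colored; see also \cite{HM}. In \cite{Mc1} he proved a polynomial version of a finitary case of the Furstenberg--Katznelson theorem \cite{FK1} on variable words. Lupini \cite{Lu} has a polynomial Gowers theorem in a different sense, which extends the polynomial Milliken--Taylor theorem. We know of no infinitary theorem for colorings of polynomial variable words. We shall see that the statement one would first write down is false.

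We begin with Carlson's theorem. Fix $d\geq1$, a finite alphabet $A$ with at least two letters, and a variable $x\notin A$. A \emph{polynomial word} is a function $w\colon\gamma^d\to A\cup\{x\}$, where the \emph{support} $\gamma\subseteq\omega$ is finite and non-empty, and $w^{-1}(x)=\delta^d$ for some $\delta\subseteq\gamma$. The elements of $\gamma$, $\delta$ and $\gamma^d$ are the \emph{positions}, the \emph{wildcards} and the \emph{cells} of $w$. The word is \emph{variable} if $\delta\neq\varnothing$, and \emph{constant} otherwise.

A \emph{frame} $W$ is defined in the same way, but its support $\Gamma$ is infinite and comes divided into finite \emph{blocks} $\gamma_0<\gamma_1<\cdots$, each containing a wildcard. We write $\Delta$ for the set of wildcards of $W$, and we put $\delta_n=\Delta\cap\gamma_n$ and $\gamma_F=\bigcup_{n\in F}\gamma_n$. Let $\pi(i)=n$ for $i\in\gamma_n$. Maps on positions are applied to cells coordinate-wise. If $v$ is a polynomial word with support $F$, then $W[v]$ is the polynomial word with support $\gamma_F$ given by
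\[
W[v](\ii)=\begin{cases}W(\ii)&\text{if }W(\ii)\neq x,\\ v(\pi\ii)&\text{if }W(\ii)=x.\end{cases}
\]

\begin{definition}\label{def:eh}
A polynomial word or frame is \emph{end-homogeneous} if the following holds. Whenever $t$ is the largest coordinate of a cell that is not a wildcard, the entry of the cell does not change if its coordinates larger than $t$ are replaced by arbitrary wildcards larger than $t$.
\end{definition}

The name comes from the end-homogeneous sets in the Erd\H os--Rado proof of Ramsey's theorem \cite{ER}. For $d=2$ the condition says that row $t$ and column $t$ are each constant on the wildcards after $t$, for every non-wildcard $t$. It is vacuous if $d=1$, and also for words with at most one wildcard.

\begin{theorem}[polynomial Carlson theorem]\label{thm:carlson}
For every finite coloring of the polynomial words there is a frame $W$ such that both the following sets are monochromatic:
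\[
\{W[v]:v\text{ is constant}\},\qquad \{W[v]:v\text{ is variable and end-homogeneous}\}.
\]
\end{theorem}

For $d=1$ this is Carlson's theorem for located words. The assertion about the first set contains the theorem of Bergelson and Leibman and is close to \cite{Mc2}. What is new is the second set.

To state the general result, let $M$ be a finite monoid and let $K$ be a non-empty proper two-sided ideal of $M$. An \emph{$(M,K)$-word} consists of a finite non-empty support $\gamma\subseteq\omega$, a \emph{labeling} $\lambda\colon\gamma\to M$, and a function $\gamma^d\setminus\delta^d\to A$. Here $\delta=\lambda^{-1}(M\setminus K)$ is the set of \emph{wildcards}. An \emph{$(M,K)$-frame} is defined in the same way on an infinite union of finite blocks $\gamma_0<\gamma_1<\cdots$, each containing a position with label $1_M$. For $M=\{1,0\}$ and $K=\{0\}$ we recover the polynomial words and frames above.

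\begin{definition}\label{def:instance}
An \emph{instance} of an $(M,K)$-frame $W$ is obtained in three steps.
\begin{enumerate}
\item Choose a non-empty set $F\subseteq\omega$ and restrict $W$ to $\gamma_F$.
\item Choose \emph{multipliers} $m_n\in M$ for $n\in F$, and replace the label $\lambda(i)$ by $m_n\lambda(i)$ for $i\in\gamma_n$. A wildcard \emph{dies} if its new label is in $K$, and \emph{survives} otherwise. A cell made of wildcards of $W$ is \emph{freed} if one of its coordinates dies.
\item Put in each freed cell a letter that depends only on its \emph{profile}. To get the profile, let $\gamma_n$ be the last block in which the cell has a dying coordinate. Replace each surviving coordinate in $\gamma_n$ or in a later block by a symbol $\infty$, and each other coordinate $i$ by the pair $(\pi(i),\lambda(i))$.
\end{enumerate}
The \emph{span} of $W$ is the set of instances with $F$ finite and some $m_n=1_M$. A \emph{reduction} of $W$ is an instance with $F=F_0\cup F_1\cup\cdots$, where the sets $F_0<F_1<\cdots$ are finite and each contains some $n$ with $m_n=1_M$. It is a frame with blocks $\gamma_{F_k}$.
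\end{definition}

We identify a frame with the sequence of its restrictions to $\gamma_0\cup\dots\cup\gamma_n$. Borel sets of frames are understood with respect to the product of the discrete topologies.

\begin{theorem}[main theorem 1]\label{thm:main1}
Let $M$ be a finite monoid, let $K$ be a non-empty proper two-sided ideal of $M$, and let $d\geq1$. The following are equivalent.
\begin{enumerate}
\item $M$ is aperiodic, $\XX(M)$ is linear, and $m\in mK$ for every $m\in K$.
\item For every finite coloring of the $(M,K)$-words there is a frame whose span is monochromatic.
\item For every finite Borel coloring of the $(M,K)$-frames there is a frame all of whose reductions have the same color.
\end{enumerate}
\end{theorem}

The minimal ideal always satisfies the condition $m\in mK$. Hence every non-trivial finite Ramsey monoid satisfies a polynomial Ramsey theorem in every degree. In particular we get polynomial versions of Gowers' theorem and, through (3), of its Milliken--Taylor and Galvin--Prikry forms.

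Our second main result says that end-homogeneity is exactly the right restriction in Theorem~\ref{thm:carlson}. A \emph{blow-up} of a polynomial word $v$ with support $F$ is a word $\ii\mapsto v(\rho\ii)$, where $\rho\colon F'\to F$ is a non-decreasing surjection. Blow-ups describe what happens when blocks are omitted or consecutive blocks are merged. So they must be allowed, together with $v$, in any theorem of Hindman's type.

\begin{theorem}[main theorem 2]\label{thm:main2}
Let $d\geq2$.
\begin{enumerate}
\item Let $v$ be a polynomial word that is not end-homogeneous. There is a finite coloring for which no frame $W$ gives the same color to all the words $W[v']$, where $v'$ ranges over the blow-ups of $v$ and the end-homogeneous variable words.
\item For every $k\geq2$ there is a $k$-coloring such that $\{W[v]:v\text{ is variable}\}$ takes all $k$ colors, for every frame $W$.
\item There is a $2$-coloring for which no end-homogeneous frame has a monochromatic span.
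\end{enumerate}
\end{theorem}

Thus the substitutions must be end-homogeneous, while the frame cannot be. As a consequence Theorem~\ref{thm:carlson} cannot be applied inside a given frame, and polynomial frames do not form a topological Ramsey space as Carlson's sequences do.

The difficulty in Theorem~\ref{thm:main1} is that $M$ does not act by endomorphisms. When a wildcard dies, cells are freed between its block and all the other blocks. We deal with this by letting each block record, through the symbol $\infty$, the entries that it will share with the wildcards of later blocks. The effect of a substitution on a product is then described by a cocycle identity. The polynomial Hales--Jewett theorem, which we use and do not reprove, gives ultrafilters that do not see the cocycle. These form a compact semigroup on which $M$ does act by endomorphisms, and the dynamic theory of \cite{AC,So} applies to it.

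The paper is organized as follows. Section~\ref{sec:pieces} contains examples and the algebra of blocks. In Section~\ref{sec:dynamic} we construct the compact semigroup. In Section~\ref{sec:coloring} we prove Theorems~\ref{thm:carlson} and~\ref{thm:main1} and derive two applications. Section~\ref{sec:slices} proves Theorem~\ref{thm:main2} and is independent of the previous three. Section~\ref{sec:final} treats the density question and lists some open problems.

\section{Ideals, words and pieces}\label{sec:pieces}

The minimal ideal $K$ of a finite monoid is a regular semigroup. So every $m\in K$ can be written as $m(m'm)$ with $m'\in K$, and $m\in mK$. This ideal is proper unless the monoid is a group.

\begin{example}\label{ex:carlson}
Let $M=\{1,0\}$ and $K=\{0\}$. For a finite instance put $G=\{n\in F:m_n=1\}$. The wildcards that die are those in the blocks indexed by $F\setminus G$. The profile of a freed cell $\ii$ amounts to the tuple $\pi\ii$, with $\infty$ in place of the coordinates that exceed its largest coordinate outside $G$. Hence the finite instances of $W$ are exactly the words $W[v]$ with $v$ end-homogeneous.
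\end{example}

\begin{example}
Let $M=\{1,T,\dots,T^k\}$ with $T^{k+1}=T^k$, and let $K=\{T^k\}$. Read the label $T^{k-h}$ as the height $h$. A word is a function $\gamma\to\{0,\dots,k\}$ together with letters in all the cells that have a coordinate of height $0$. Multiplication by $T$ is Gowers' tetris operation, and the cells that it frees can be filled with letters. If we ignore the letters, Theorem~\ref{thm:main1} gives Gowers' theorem. For $d=1$ it gives a Gowers--Hales--Jewett theorem of the kind found in \cite{FHM,Lu}.
\end{example}

\begin{remark}
One might try to let $M$ act on the entries of the array, with $1_M$ as the variable. This fails already for $M=\{1,T,0\}$, where $T^2=0$. Let $W\colon\Gamma^2\to M$ satisfy $W^{-1}(1)=\Delta^2$. For $n,n'\in\{0,1\}$ multiply the entries on $\gamma_n\times\gamma_{n'}$ by $v(n,n')$, where $v(0,0)=1$ and $v(0,1),v(1,0)\neq1$. Consider the graph whose vertices are the $i$ with entry $T$ at $(i,i)$, two vertices $i,j$ being adjacent if the entry at $(i,j)$ or $(j,i)$ is $T$. Changing $v(1,1)$ from $0$ to $T$ adds exactly one connected component, namely $\delta_1$. So the parity of the number of components is a bad coloring. This is why $M$ acts on labels in Definition~\ref{def:instance}.
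\end{remark}

For the rest of this section $M$ is any finite monoid and $K$ is any non-empty proper two-sided ideal. We regard $\omega$, $M$ and $\{\infty\}$ as disjoint sets, and we fix a letter $a_0\in A$. A tuple \emph{meets} a set if one of its coordinates belongs to it.

\begin{definition}
A \emph{piece} $s$ consists of a finite non-empty support $\gamma_s\subseteq\omega$, a labeling $\lambda_s\colon\gamma_s\to M$, and an entry $s(\ii)\in A$ for every $\ii$ in the set
\[
D(s)=\bigl\{\ii\in\bigl([0,\min\gamma_s)\cup\gamma_s\cup\{\infty\}\bigr)^d:\ii\text{ meets }\kappa_s\bigr\},\qquad\text{where }\kappa_s=\lambda_s^{-1}(K).
\]
The piece is \emph{variable} if $\lambda_s$ takes the value $1_M$. Its \emph{trace} is the $(M,K)$-word obtained by keeping only the entries in $\gamma_s^d$. We write $S$ for the countable set of all pieces.
\end{definition}

Let $\ii|s$ be the tuple obtained from $\ii$ by replacing every integer coordinate larger than $\max\gamma_s$ by $\infty$. Write $s<t$ if $\gamma_s<\gamma_t$. In this case the product $st$ has support $\gamma_s\cup\gamma_t$, labeling $\lambda_s\cup\lambda_t$, and entries
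\[
st(\ii)=\begin{cases}t(\ii)&\text{if }\ii\text{ meets }\kappa_t,\\ s(\ii|s)&\text{otherwise.}\end{cases}
\]
For $s_0<\dots<s_k$ every bracketing of the product gives
\begin{equation}\label{eq:product}
(s_0\cdots s_k)(\ii)=s_n(\ii|s_n),\qquad\text{where $n$ is largest such that $\ii$ meets $\kappa_{s_n}$.}
\end{equation}
So $S$ is a partial semigroup. Formula \eqref{eq:product} also makes sense for infinite products. A \emph{basic sequence} is an increasing sequence $\bar s=(s_n)_{n\in\omega}$ of variable pieces. The trace of its product is a frame $W(\bar s)$ with blocks $\gamma_{s_n}$.

We now define substitutions. A \emph{filler} is a function $g\colon(\omega\cup M\cup\{\infty\})^d\to A$ that equals $a_0$ on all but finitely many tuples. Given $m\in M$ and a piece $s$, let $\theta_{m,s}$ act on tuples as follows. Each coordinate $j\in\gamma_s\setminus\kappa_s$ is replaced by $\lambda_s(j)$ if $m\lambda_s(j)\in K$, and by $\infty$ otherwise. All the other coordinates are left unchanged.

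The piece $\sigma_{m,g}(s)$ has support $\gamma_s$ and labeling $m\lambda_s$. Since $K$ is an ideal, its domain contains $D(s)$. Its entries are
\[
\sigma_{m,g}(s)(\ii)=\begin{cases}s(\ii)&\text{if }\ii\text{ meets }\kappa_s,\\ g(\theta_{m,s}\ii)&\text{otherwise.}\end{cases}
\]
When $g$ is constantly $a_0$ we write simply $ms$ for $\sigma_{m,g}(s)$.

\begin{lemma}\label{lem:cocycle}
Let $m\in M$ and let $g$ be a filler.
\begin{enumerate}
\item For every $m'\in M$ there is a filler $g'$ such that $\sigma_{m,g}(m's)=\sigma_{mm',g'}(s)$ for all $s\in S$. Moreover $(m,s)\mapsto ms$ is an action of $M$ on the set $S$.
\item For every $s\in S$ there is a filler $g'$ such that $\sigma_{m,g}(st)=\sigma_{m,g}(s)\,\sigma_{m,g'}(t)$ for all $t>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both points the supports and labels of the two sides agree, so we compare entries.

(1) Put $g'(\bb)=a_0$ if $\bb$ has a coordinate $z\in M$ with $m'z\in K$. Otherwise let $g'(\bb)$ be the value of $g$ at the tuple obtained by replacing each coordinate $z\in M$ by $m'z$. This is a filler. Both sides extend the entries of $s$. Let $\ii$ be any other tuple of their domain, and put $\bb=\theta_{mm',s}\ii$. If $\ii$ has a coordinate $j\in\gamma_s$ with $m'\lambda_s(j)\in K$, then $\lambda_s(j)$ occurs in $\bb$ and both entries are $a_0$. If not, the entry on the left is $g(\theta_{m,m's}\ii)=g'(\bb)$. If $g$ is constantly $a_0$ then so is $g'$, and clearly $1_Ms=s$. So we have an action.

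(2) Let $\bb$ be a tuple whose integer coordinates lie in $[0,\min\gamma_s)\cup\gamma_s$. If $\bb$ meets $\kappa_s$, let $g'(\bb)$ be the entry of $s$ at the tuple obtained by replacing the coordinates in $M$ by $\infty$. If not, let $g'(\bb)=g(\theta_{m,s}\bb)$. On all the other tuples let $g'$ be $a_0$. This is a filler. Let $\ii$ be in the domain of $\sigma_{m,g}(st)$. There are three cases.

If $\ii$ meets $\kappa_t$, both entries are $t(\ii)$.

Suppose that $\ii$ misses $\kappa_t$ but has a coordinate $j\in\gamma_t$ with $m\lambda_t(j)\in K$. The entry on the right is $g'(\bb)$, where $\bb=\theta_{m,t}\ii$. The entry on the left is $s(\ii|s)$ if $\ii$ meets $\kappa_s$, and $g(\theta_{m,st}\ii)=g(\theta_{m,s}\bb)$ otherwise. Either way it equals $g'(\bb)$.

In the remaining case $\theta_{m,t}\ii=\ii|s$, and the entry on the right is $\sigma_{m,g}(s)(\ii|s)$. This is $s(\ii|s)$ if $\ii$ meets $\kappa_s$, and $g(\theta_{m,st}\ii)$ otherwise. So it equals the entry on the left.
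\end{proof}

Given a basic sequence $\bar s$, let $\G_n$ be the set of fillers that equal $a_0$ on every tuple with an integer coordinate larger than $\max\gamma_{s_{n-1}}$. For $n=0$ we require this for every tuple with an integer coordinate. The set $\G_n$ is finite and depends only on $s_0,\dots,s_{n-1}$. The next lemma is where the restriction to profiles is used.

\begin{lemma}\label{lem:represent}
Let $\bar s$ be a basic sequence. Every instance of $W(\bar s)$, with index set $F$ and multipliers $m_n$, is the trace of a product $\prod_{n\in F}\sigma_{m_n,g_n}(s_n)$ with $g_n\in\G_n$.
\end{lemma}

\begin{proof}
Write $W=W(\bar s)$, and let $w$ be the instance. The labels agree for any choice of the fillers. Let $\ii$ be a cell in which $w$ has a letter, and let $n$ be the last block in which $\ii$ has a coordinate that is not a surviving wildcard. By \eqref{eq:product}, the entry of the product at $\ii$ is $\sigma_{m_n,g_n}(s_n)(\ii|s_n)$.

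If $\ii$ meets $\kappa_{s_n}$, this entry is $s_n(\ii|s_n)=W(\ii)=w(\ii)$, as required. Otherwise it is $g_n(\bb)$, where $\bb=\theta_{m_n,s_n}(\ii|s_n)$. The integer coordinates of $\bb$ are the coordinates of $\ii$ in the blocks before $n$. So it is enough to show that $n$ and $\bb$ determine $w(\ii)$. We can then define $g_n(\bb)=w(\ii)$ on the tuples that arise in this way, and $g_n=a_0$ elsewhere.

Suppose that $\bb$ meets some $\kappa_{s_l}$, and take $l<n$ largest. Then $w(\ii)=W(\ii)=s_l(\ii|s_l)$, and $\ii|s_l$ is determined by $\bb$. If $\bb$ meets no $\kappa_{s_l}$, then $\ii$ is a freed cell whose last dying coordinate is in block $n$. Its profile is determined by $n$ and $\bb$, and hence so is $w(\ii)$.
\end{proof}

\section{Dynamic theory}\label{sec:dynamic}

Let $S^*$ be the space of ultrafilters on $S$ that contain $\{s:\min\gamma_s\geq N\}$ for every $N$. For $B\subseteq S$, $s\in S$ and $q\in S^*$ put
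\[
s^{-1}B=\{t>s:st\in B\},\qquad B/q=\{s:s^{-1}B\in q\}.
\]
As usual, $S^*$ is a compact right topological semigroup under the product defined by $B\in pq\iff B/q\in p$; see \cite[Chapter 2]{To}. The maps $\sigma_{m,g}$ preserve supports, so they extend to continuous maps $S^*\to S^*$. Define
\[
U=\{p\in S^*:\sigma_{m,g}(p)=mp\text{ for every }m\in M\text{ and every filler }g\}.
\]

The goal of this section is the following theorem.

\begin{theorem}\label{thm:dynamic}
Assume that $m\in mK$ for every $m\in K$. Then $U$ is a compact subsemigroup of $S^*$ on which $M$ acts by continuous endomorphisms. The ultrafilters in $U$ that contain the set of variable pieces form a non-empty compact two-sided ideal of $U$.
\end{theorem}

We use the polynomial Hales--Jewett theorem in the following form.

\begin{fact}[Bergelson--Leibman \cite{BL}]\label{fact:phj}
Let $B$ be a finite set and let $r,d\geq1$. If $I$ is a large enough finite set, then for every $r$-coloring of the functions $I^d\to B$ there are a non-empty $\delta\subseteq I$ and functions $\phi_b$, for $b\in B$, that have the same color, agree outside $\delta^d$, and satisfy $\phi_b=b$ on $\delta^d$.
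\end{fact}

In \cite{BL} the theorem is stated for colorings of the subsets $a$ of $I^d\times B$. To get the form above, order $B$ and color $a$ by the function that sends $\ii$ to the least $b$ with $(\ii,b)\in a$, or to a fixed letter if there is none.

\begin{lemma}\label{lem:insensitive}
Assume that $m\in mK$ for every $m\in K$. Let $\chi$ be a finite coloring of $S$, let $\G$ be a finite non-empty set of fillers, and let $N\in\omega$. There is a variable piece $s$ with $\min\gamma_s\geq N$ such that, for each $m\in M$, the color of $\sigma_{m,g}(s)$ is the same for all $g\in\G$.
\end{lemma}

\begin{proof}
Let $B=K\times\G$, and let $I$ be a long interval with minimum $N$. For a tuple $\ii$ that meets $I$, let $\ii^+\in I^d$ be obtained by replacing each coordinate outside $I$ by the largest coordinate of $\ii$ that lies in $I$. Let $\ii^-$ be obtained by replacing each coordinate in $I$ by $1_M$.

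To each $\phi\colon I^d\to B$ we associate a piece $s_\phi$ with support $I$. The label of $j$ is the first component of $\phi(j,\dots,j)$, so all the labels are in $K$. The entry at $\ii$ is $g(\ii^-)$, where $g$ is the second component of $\phi(\ii^+)$. Color $\phi$ by the tuple $(\chi(ms_\phi))_{m\in K}$, and let $\delta$ and $(\phi_b)_{b\in B}$ be given by Fact~\ref{fact:phj}.

We have $\ii^+\in\delta^d$ exactly when $\ii$ misses $I\setminus\delta$. Hence the pieces $s_{\phi_b}$ have the same labels on $I\setminus\delta$, and the same entries at the tuples that meet $I\setminus\delta$. Let $s$ be the piece with support $I$ that has these labels and entries, and has label $1_M$ on $\delta$.

If $m\notin K$, then $\sigma_{m,g}(s)$ has the same domain as $s$ and does not depend on $g$. If $m\in K$, choose $z\in K$ with $mz=m$. On the tuples that miss $I\setminus\delta$ we have $\theta_{m,s}\ii=\ii^-$, and therefore
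\[
\sigma_{m,g}(s)=m\,s_{\phi_{(z,g)}}\qquad\text{for every }g\in\G.
\]
These pieces all have the same color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
The set $U$ is closed, because it is defined by equations between continuous maps. For $\chi$, $\G$ and $N$ as in Lemma~\ref{lem:insensitive}, consider the set of pieces that satisfy its conclusion. These sets form a filter base. Any ultrafilter that extends it belongs to $U$ and contains the set of variable pieces.

Let $p,q\in U$, let $\sigma=\sigma_{m,g}$, and let $B\subseteq S$. Fix $s\in S$ and take $g'$ as in Lemma~\ref{lem:cocycle}(2). Then
\[
\{t>s:\sigma(st)\in B\}\in q\iff\sigma(s)^{-1}B\in\sigma_{m,g'}(q)\iff\sigma(s)\in B/mq,
\]
where the last step uses $q\in U$. Consequently
\[
B\in\sigma(pq)\iff B/mq\in\sigma(p)\iff B\in(mp)(mq).
\]
So $\sigma_{m,g}(pq)=(mp)(mq)$ for every $g$. This shows both that $pq\in U$ and that $m(pq)=(mp)(mq)$.

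If $p\in U$ and $m'\in M$, Lemma~\ref{lem:cocycle}(1) gives $\sigma_{m,g}(m'p)=\sigma_{mm',g'}(p)=(mm')p=m(m'p)$. So $m'p\in U$, and $M$ acts on $U$. Finally, a product is variable as soon as one of its factors is, which gives the assertion about the ideal.
\end{proof}

We can now apply the linear theory.

\begin{fact}[Agostini--Colla \cite{AC}, Solecki \cite{So}]\label{fact:good}
Let $M$ be a finite aperiodic monoid with linear $\XX(M)$, acting by continuous endomorphisms on a compact right topological semigroup. Then there is an idempotent $u$ that belongs to every compact two-sided ideal and satisfies $u(mu)=(mu)u=u$ for all $m\in M$.
\end{fact}

Indeed, such a monoid is shown to be \emph{good} in \cite[Sections 3 and 4]{AC}, with the help of a lemma from \cite{So}. One takes for $u$ the image of the maximal chain $\XX(M)$ under the map given by goodness.

\begin{corollary}\label{cor:u}
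Assume condition (1) of Theorem~\ref{thm:main1}. There is $u\in U$ that contains the set of variable pieces and satisfies
\[
(m_0u)\cdots(m_ku)=au\qquad\text{whenever }m_0M\cup\dots\cup m_kM=aM.
\]
In particular $Mu$ is a finite subsemigroup of $U$.
\end{corollary}

\begin{proof}
Apply Fact~\ref{fact:good} to $U$. By Theorem~\ref{thm:dynamic}, $u$ contains the set of variable pieces. If $b=ac$, then applying $a$ to $u(cu)=(cu)u=u$ gives $(au)(bu)=(bu)(au)=au$. By symmetry, $aM=bM$ implies $au=bu$. The formula follows, since $\XX(M)$ is linear.
\end{proof}

\section{Coloring theorems and Ramsey monoids}\label{sec:coloring}

The next lemma is the Galvin--Glazer construction, with a set of substitutions that grows along the sequence.

\begin{lemma}\label{lem:gg}
Let $u$ be as in Corollary~\ref{cor:u}. Suppose that a finite family $\A(\tau)$ of subsets of $S$ is assigned to each finite increasing sequence $\tau$ of pieces. Then there is a basic sequence $\bar s$ such that
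\begin{equation}\label{eq:gg}
\sigma_{m_0,g_0}(s_{n_0})\cdots\sigma_{m_k,g_k}(s_{n_k})\in B\iff B\in(m_0u)\cdots(m_ku)
\end{equation}
whenever $n\leq n_0<\dots<n_k$, $m_j\in M$, $g_j\in\G_{n_j}$ and $B\in\A(s_0,\dots,s_{n-1})$.
\end{lemma}

\begin{proof}
We define $s_n$ together with finite families $\B_0\subseteq\B_1\subseteq\cdots$, starting from $\B_0=\A(\varnothing)$. Choose a variable piece $s_n$, after the previous ones, such that
\begin{equation}\label{eq:choice}
\sigma_{m,g}(s_n)\in C\iff C\in mu
\end{equation}
for all $m\in M$, all $g\in\G_n$, and all $C$ of the form $B$ or $B/q$ with $B\in\B_n$ and $q\in Mu$. There are finitely many requirements, and each holds on a set in $u$ because $\sigma_{m,g}(u)=mu$. Let $\B_{n+1}$ consist of $\B_n$, of $\A(s_0,\dots,s_n)$, and of the sets $\sigma_{m,g}(s_n)^{-1}B$ for $m\in M$, $g\in\G_n$ and $B\in\B_n$.

We prove \eqref{eq:gg} for all $B\in\B_{n_0}$, by induction on $k$. For $k=0$ it is \eqref{eq:choice}. For $k>0$ put $y=\sigma_{m_0,g_0}(s_{n_0})$ and $q=(m_1u)\cdots(m_ku)\in Mu$. Since $y^{-1}B\in\B_{n_1}$, the induction hypothesis shows that the product lies in $B$ if and only if $y^{-1}B\in q$, that is, $y\in B/q$. By \eqref{eq:choice} this is equivalent to $B/q\in m_0u$, that is, to $B\in(m_0u)q$.
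\end{proof}

\begin{theorem}\label{thm:levels}
Assume condition (1) of Theorem~\ref{thm:main1}. For every finite coloring of the $(M,K)$-words there is a frame $W$ such that the color of a finite instance of $W$ depends only on the largest of the ideals $m_nM$, for $n\in F$.
\end{theorem}

\begin{proof}
Color each piece by the color of its trace, and let $\A(\tau)$ be the set of color classes for every $\tau$. Take $\bar s$ from Lemma~\ref{lem:gg} and put $W=W(\bar s)$. By Lemma~\ref{lem:represent} and Corollary~\ref{cor:u}, an instance whose largest ideal is $aM$ has the color whose class belongs to $au$.
\end{proof}

By Example~\ref{ex:carlson}, Theorem~\ref{thm:carlson} is the case $M=\{1,0\}$ of Theorem~\ref{thm:levels}. For Borel colorings we need the following standard result.

\begin{fact}[Louveau \cite{Lo}; see {\cite[Chapter 7]{To}}]\label{fact:louveau}
Let $u$ be a non-principal ultrafilter on a countable set $S$. For every finite Borel coloring of $S^\omega$ there is a non-empty tree $T\subseteq S^{<\omega}$ whose infinite branches all have the same color, and such that $T_\tau=\{t\in S:\tau^\frown t\in T\}$ belongs to $u$ for every $\tau\in T$.
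\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
$(1)\Rightarrow(3)$. The basic sequences form a closed subset of $S^\omega$, and $\bar t\mapsto W(\bar t)$ is continuous on it. Give a basic sequence $\bar t$ the color of $W(\bar t)$, and give the other sequences a new color. Let $u$ be as in Corollary~\ref{cor:u}, and let $T$ be as in Fact~\ref{fact:louveau}.

Say that a possibly empty sequence $(t_0,\dots,t_{r-1})$ is \emph{built from} $s_0,\dots,s_{n-1}$ if
\begin{equation}\label{eq:built}
t_k=\prod_{l\in F_k}\sigma_{m_l,g_l}(s_l)
\end{equation}
for some sets $F_0<\dots<F_{r-1}$ of integers below $n$, some $m_l\in M$ and some $g_l\in\G_l$. There are finitely many such sequences. Let $\A(s_0,\dots,s_{n-1})$ consist of the sets $T_\tau$, where $\tau\in T$ is built from $s_0,\dots,s_{n-1}$. Take $\bar s$ from Lemma~\ref{lem:gg}.

By Lemma~\ref{lem:represent} and associativity, every reduction of $W(\bar s)$ has the form $W(\bar t)$, where each $t_k$ is as in \eqref{eq:built} and $m_l=1_M$ for some $l\in F_k$. Thus $\prod_{l\in F_k}m_lu=u$. If $\tau=(t_0,\dots,t_{k-1})$ is in $T$, then $T_\tau\in u$, and \eqref{eq:gg} with $n=\min F_k$ gives $t_k\in T_\tau$. By induction $\bar t$ is a branch of $T$. So all the reductions of $W(\bar s)$ have the same color.

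$(3)\Rightarrow(2)$. Color a frame by the color of its restriction to its first block. Every word in the span of $W$ is the first block of a reduction of $W$: add the later blocks one at a time with multiplier $1_M$, and extend the assignment of letters to profiles in any way.

$(2)\Rightarrow(1)$. Colorings that depend only on the labeling show that $M$ is Ramsey. By \cite{AC}, $M$ is aperiodic and $\XX(M)$ is linear. Suppose that $m\in K\setminus mK$. Color a word by its entry at $(j,\dots,j)$, where $j$ is its last position with label $m$, and by $a_0$ if there is no such position. Let $W$ be any frame, and take $F=\{0,1\}$, $m_0=1_M$ and $m_1=m$. Some position in $\gamma_1$ gets the label $m$. Since $m\notin mK$, every such position is a wildcard of $W$ that has died. So the cell $(j,\dots,j)$ is freed and can receive any letter. Hence the span of $W$ is not monochromatic.
\end{proof}

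We give two applications of Theorem~\ref{thm:carlson}. The first is a polynomial form of the Carlson--Simpson lemma \cite{CS}, in which the substitution is unrestricted.

\begin{corollary}
For every finite coloring of the arrays $\{0,\dots,l-1\}^d\to A$, for $l\geq1$, there is a frame $W$ with support $\omega$ such that the following arrays all have the same color. Choose $n\geq1$ and a constant word $v$ with support $\{0,\dots,n-1\}$, restrict $W$ to $[0,\min\delta_n)^d$, and replace each $x$ in a cell $\ii$ by $v(\pi\ii)$.
\end{corollary}

\begin{proof}
Color a variable word by its restriction to the positions below its first wildcard, renumbered increasingly from $0$. If there are no such positions, color it arbitrarily. Apply Theorem~\ref{thm:carlson} and renumber the support of the frame. Any extension of $v$ to a word with support $\{0,\dots,n\}$ and the single wildcard $n$ is end-homogeneous.
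\end{proof}

The second application is arithmetic. It colors pairs made of a base point and a difference, and so it colors polynomial progressions rather than their terms.

\begin{corollary}
Let $P_1,\dots,P_k\in\ZZ[X]$ have degree at most $d$ and no constant term. For every finite coloring of $\ZZ^2$ there are positive integers $b_n$, for $n\in\omega$, and integers $a_\nn$, for $\nn\in\omega^d$, with the following property. Put $b_F=\sum_{n\in F}b_n$ and $a_F=\sum_{\nn\in F^d}a_\nn$. Then the pairs
\[
\bigl(a_F+P_t(b_F)-P_t(b_G),\ b_G\bigr),\qquad 1\leq t\leq k,\quad\varnothing\neq G\subseteq F,\quad F\text{ finite},
\]
all have the same color.
\end{corollary}

\begin{proof}
We may assume $k\geq2$. Let $A=\{1,\dots,k\}$ and write $P_t=\sum_{e=1}^dp_{t,e}X^e$. Give the letter $t$ in the cell $\ii$ the weight $\sum p_{t,e}$, summed over those $e$ with $i_e=i_{e+1}=\dots=i_d$. Then filling $\delta^d$ with $t$ gives the weight $P_t(|\delta|)$. Color a word by the pair consisting of the total weight of its letters and the number of its wildcards. Take $W$ from Theorem~\ref{thm:carlson}. Let $b_n=|\delta_n|$, and let $a_\nn$ be the weight of the letters of $W$ in $\gamma_{n_1}\times\dots\times\gamma_{n_d}$. The displayed pair corresponds to $W[v]$, where $v$ has support $F$, has wildcard set $G$, and has all its letters equal to $t$. This $v$ is end-homogeneous.
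\end{proof}

\section{Slices and end-homogeneity}\label{sec:slices}

In this section $d\geq2$, and all words and frames are the polynomial ones of Theorem~\ref{thm:carlson}. Fix a letter $a_1\neq a_0$.

Let $w$ be a word with support $\gamma$ and wildcard set $\delta$. An \emph{anchor} of $w$ is a tuple $\ba\in(\gamma\cup\{\infty\})^d$ that has an integer coordinate, and whose largest integer coordinate $t$ is not in $\delta$. Let $J$ be the set of indices at which $\ba$ has $\infty$, and let $H=\{j\in\delta:j>t\}$. The \emph{slice} of $w$ at $\ba$ is the function $H^J\to A$ obtained by filling the coordinates in $J$ and evaluating $w$. Let $N(w)$ be the number of distinct non-constant functions that occur as slices of $w$. Thus $w$ is end-homogeneous if and only if $N(w)=0$.

A frame can have many non-constant slices of its own. The next lemma shows that they cannot hide those of the substitution. Write $v^\circ$ for the word with the same support and wildcards as $v$, and with all its letters equal to $a_0$.

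\begin{lemma}\label{lem:slices}
For every frame $W$ there is an infinite $Z\subseteq\omega$ with the following property. Let $v$ be a word with support $F$. Let $v'$ be its blow-up along a map $\rho\colon F'\to F$, where $F'\subseteq Z$ and all the fibers of $\rho$ have $d+1$ elements. Then
\[
N(W[v'])=N(W[v'^\circ])+N(v).
\]
\end{lemma}

\begin{proof}
We choose $Z$ so that the following holds.
\begin{itemize}
\item[$(*)$] Let $n\in Z$, and let $\ba$ be a tuple with coordinates in $\gamma_0\cup\dots\cup\gamma_n\cup\{\infty\}$. Let $J$ be the set of indices at which $\ba$ has $\infty$. Fill these with $(\min\delta_{n_k})_{k\in J}$, where $n_k\in Z$ and $n_k>n$. Then the entry of $W$ in the resulting cell depends only on $\ba$ and on the order type of $(n_k)_{k\in J}$.
\end{itemize}
Here the order type records the equalities and inequalities between the terms. To get $Z$, choose its elements one at a time. After choosing $n$, there are finitely many tuples $\ba$ and finitely many order types, so Ramsey's theorem gives an infinite set from which to choose the remaining elements.

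The words $W[v']$ and $W[v'^\circ]$ have the same support and wildcards, and hence the same anchors. Call an anchor \emph{old} if one of its integer coordinates is outside $\Delta$, and \emph{new} otherwise. The slice at an old anchor consists of letters of $W$, so it is the same in the two words. The slice of $W[v'^\circ]$ at a new anchor is constant.

Let $\ba$ be a new anchor. Then $\rho\pi\ba$ is an anchor of $v$, and every anchor of $v$ arises in this way. Let $\varphi\colon H^J\to A$ be the slice of $v$ at $\rho\pi\ba$, and put $I=\rho^{-1}(H)$. The slice of $W[v']$ at $\ba$ is the function
\[
\tilde\varphi\colon\Bigl(\bigcup_{l\in I}\delta_l\Bigr)^J\to A,\qquad\tilde\varphi(\mathbf j)=\varphi(\rho\pi\mathbf j).
\]
It is constant if and only if $\varphi$ is, and distinct non-constant slices $\varphi$ give distinct functions $\tilde\varphi$. It remains to show that $\varphi$ is constant whenever $\tilde\varphi$ is also the slice at an old anchor $\bb$.

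We may assume that $H$ and $J$ are non-empty. Let $n=\min I$. The slice at $\bb$ has the same domain as $\tilde\varphi$, so all the integer coordinates of $\bb$ are below $\min\delta_n$. By $(*)$, the value $\varphi(\rho\nn)$, for $\nn\in(I\setminus\{n\})^J$, depends only on the order type of $\nn$. Every element of $H^J$ is of the form $\rho\nn$ with such an $\nn$. Moreover, every order type is realized in the set $\rho^{-1}(\min H)\setminus\{n\}$, which has $d$ elements. Hence every value of $\varphi$ equals $\varphi(\min H,\dots,\min H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(1) We have $N(v)\geq1$. Color a word $w$ by $N(w)$ modulo $N(v)+1$. Given a frame $W$, take $v'$ as in Lemma~\ref{lem:slices}. Then $v'^\circ$ is an end-homogeneous variable word, and $W[v']$ and $W[v'^\circ]$ have different colors.

(2) Color $w$ by $N(w)$ modulo $k$. For $l<k$, let $v_l$ have support $\{0,\dots,2k-1\}$ and wildcards $k,\dots,2k-1$. Let it have the letter $a_1$ in the cells $(r,k+r,r,\dots,r)$ with $r<l$, and the letter $a_0$ in every other cell that is not made of wildcards. Its non-constant slices are those at the anchors $(r,\infty,r,\dots,r)$ with $r<l$, and they are distinct. So $N(v_l)=l$. Given $W$, blow up all the words $v_l$ along the same map $\rho$, chosen as in Lemma~\ref{lem:slices}. The word $v_l'^\circ$ does not depend on $l$. Hence the numbers $N(W[v'_l])$ are $k$ consecutive integers.

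(3) Write $w\langle r,j\rangle$ for $w(r,j,\dots,j)$. Let $w$ be a variable word with first wildcard $z$. We select a position below $z$ by an elimination procedure like that of the folklore celebrity problem. The first \emph{candidate} is the largest position of $w$ below $z$. Then we visit the smaller positions $r$ in decreasing order. If $j$ is the current candidate and $w\langle r,j\rangle\neq w\langle r,z\rangle$, then $r$ becomes the candidate; otherwise we keep $j$. Color $w$ according to whether $w\langle z,j\rangle=a_0$ for the final candidate $j$. If $w$ is constant or has no position below $z$, color it arbitrarily.

Let $W$ be an end-homogeneous frame. For $a,b\in A$, let $v_{a,b}$ be a word with support $\{0,1\}$ and the single wildcard $1$, such that
\[
v_{a,b}\langle0,0\rangle=v_{a,b}\langle0,1\rangle=a,\qquad v_{a,b}\langle1,0\rangle=b.
\]
It is end-homogeneous, so $w=W[v_{a,b}]$ is in the span of $W$. Its first wildcard is $z=\min\delta_1$. Put $y=\max\delta_0$.

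We first choose $a$ so that $y$ becomes the candidate. If no position lies between $y$ and $z$, any $a$ will do. Otherwise the positions between $y$ and $z$ are outside $\Delta$, so until it reaches $y$ the procedure reads only letters of $W$. The candidate $j$ held at that moment is therefore independent of $a$ and $b$, and $w\langle y,j\rangle=W\langle y,j\rangle$. Since $w\langle y,z\rangle=a$, it suffices to take $a\neq W\langle y,j\rangle$.

The candidate $y$ is never replaced. Indeed, let $r<y$ be a position of $w$. If $r\in\Delta$, then $w\langle r,y\rangle=a=w\langle r,z\rangle$. If $r\notin\Delta$, then $w\langle r,y\rangle=w\langle r,z\rangle$ because $W$ is end-homogeneous. So the color of $w$ is decided by $w\langle z,y\rangle=b$, and the choices $b=a_0$ and $b=a_1$ give different colors.
\end{proof}

\begin{corollary}\label{cor:hereditary}
Let $d\geq2$. For every frame $W$ there is a $2$-coloring of the words for which no reduction of $W$ has a monochromatic span.
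\end{corollary}

\begin{proof}
The map $v\mapsto W[v]$ is injective. Give $W[v]$ the color that $v$ has in Theorem~\ref{thm:main2}(3), and color the other words arbitrarily. As in Example~\ref{ex:carlson}, every reduction of $W$ has the form $W[V]$ for an end-homogeneous frame $V$, where $W[V]$ is defined by the same formula as $W[v]$. Since $W[V][v]=W[V[v]]$ for every word $v$, the span of $W[V]$ is not monochromatic.
\end{proof}

So for $d\geq2$ the pigeonhole axiom of topological Ramsey spaces \cite{To} fails for both natural orders on frames. With unrestricted substitution it fails by Theorem~\ref{thm:main2}(2), and with end-homogeneous substitution it fails by Corollary~\ref{cor:hereditary}. Nevertheless, every Borel coloring is constant on the reductions of some frame, by Theorem~\ref{thm:main1}.

\section{Final remarks and open problems}\label{sec:final}

The question of Agostini and Colla also has a density part, which is much easier at the level of Hales--Jewett lines. Write $a\Rr b$ if $aM=bM$, and $[a]$ for the class of $a$.

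\begin{proposition}\label{prop:density}
Let $M$ be a finite Ramsey monoid, let $a\in M$ and let $\varepsilon>0$. If $n$ is large enough, every subset of $(aM)^n$ of density at least $\varepsilon$ contains $\{bw:b\in[a]\}$ for some $w\in M^n$ in which $1_M$ occurs.
\end{proposition}

\begin{proof}
We use two facts from \cite[Sections 2 and 3]{AC}. The relation $\mathcal R$ is a congruence, and for distinct $b\Rr b'$ there is $g\in M$ with $bg=b'g=b'$. Among the $z\in M$ with $az\Rr a$, choose one that minimizes the size of $[a]z\subseteq[a]$. If this set had two elements $b,b'$, then $zg$ would be a better choice. So $[a]z=\{az\}$. Since $azM=aM$, for every $y\in aM$ there is $z_y\in zM$ with $bz_y=y$ for all $b\in[a]$.

By the density Hales--Jewett theorem \cite{FK2}, the given set contains a combinatorial line over the alphabet $aM$. In the variable word that defines the line, replace the variable by $1_M$ and each letter $y$ by $z_y$. If $w$ is the result, then $bw$ is the point of the line that corresponds to the letter $b$.
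\end{proof}

This cannot be extended to two classes. If $cM\subsetneq aM$, the set $(aM)^n\setminus(cM)^n$ has density tending to $1$ and contains no word $cw$.

Theorem~\ref{thm:main2} tells us which substitutions can be given the color of the end-homogeneous ones. It does not compare the other substitutions with each other. For a fixed word $v$, Theorem~\ref{thm:main1}(3) gives a frame $W$ such that the color of $V[v]$ is the same for all the reductions $V$ of $W$.

\begin{problem}
For which pairs of words $v,v'$ can these two colors always be made equal? An answer would be a polynomial analogue of the Furstenberg--Katznelson theorem with an optimal set of types.
\end{problem}

Our results do not contain the finite theorem of \cite{Mc1}. The following would combine a finite theorem of that kind with Theorem~\ref{thm:carlson}.

\begin{problem}
Divide $\omega$ into consecutive finite intervals. Does Theorem~\ref{thm:carlson} remain true if, in Definition~\ref{def:eh}, the substitution $v$ is only required to be invariant under changing the coordinates that lie in intervals after the interval of $t$?
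\end{problem}

Finally, Theorem~\ref{thm:main2} concerns only the monoid $\{1,0\}$.

\begin{problem}
For the other pairs $(M,K)$ that satisfy Theorem~\ref{thm:main1}, determine the largest class of fillings of the freed cells for which the span can be made monochromatic.
\end{problem}

\end{document}
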